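\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}

\begin{document}

\title[Two squares and $s$ biquadrates]{Two squares and $s$ biquadrates: a short proof of Zhao's exceptional set estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhao proved that for $s=3$ and $s=4$ the expected asymptotic formula
for sums of two squares and $s$ biquadrates fails for only
$O(X^{(9-2s)/8+\eps})$ integers up to $X$. We give a short proof based on
Weyl's inequality, Hua's lemma and the divisor bound. A few more lines
lower the exponent for $s=3$ from $3/8$ to $7/20$.
\end{abstract}

\maketitle

\section{Introduction}

Sums of two squares and a few higher powers form a classical case of
Waring's problem. Linnik \cite{L} and Hooley \cite{H} treated two
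squares and three cubes, and Br\"udern \cite{B1} studied more general
exponents. For two squares and three or four biquadrates, the circle
method gives the asymptotic formula outside a thin set of integers.

Let $s\in\{3,4\}$, and let $R_s(n)$ count the solutions of
\[
n=x_1^2+x_2^2+y_1^4+\cdots+y_s^4
\]
in positive integers. With $e(z)=e^{2\pi iz}$ and
$S_k(q,a)=\sum_{r=1}^q e(ar^k/q)$, the singular series is
\[
\mathfrak S_s(n)=\sum_{q=1}^\infty A(q),\qquad
A(q)=q^{-2-s}\sum_{\substack{a=1\\(a,q)=1}}^q S_2(q,a)^2S_4(q,a)^se(-na/q).
\]
Following \cite{FW}, call $\psi(t)$ \emph{sedately increasing} if it
increases monotonically to infinity and is $O(t^\delta)$ for a
sufficiently small $\delta>0$. In this paper $\delta=1/200$ suffices.
Put $c_3=\frac23\sqrt2$ and $c_4=\frac14\pi$, and let $E_s(X,\psi)$ count
the positive integers $n\le X$ with
\begin{equation}\label{bad}
\big|R_s(n)-c_s\Gamma(\tfrac54)^4\mathfrak S_s(n)n^{s/4}\big|>n^{s/4}\psi(n)^{-1}.
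\end{equation}
Friedlander and Wooley \cite{FW} showed that
\[
E_3(X,\psi)\ll X^{1/2+\eps}\psi(X)^2,\qquad
E_4(X,\psi)\ll X^{1/4+\eps}\psi(X)^4.
\]
Our aim is a simple proof of the following improvement, due to Zhao \cite{Z}.

\begin{thm}\label{main}
For every sedately increasing $\psi$ and every $\eps>0$,
\[
E_3(X,\psi)\ll X^{3/8+\eps}\psi(X)^2,\qquad
E_4(X,\psi)\ll X^{1/8+\eps}\psi(X)^2.
\]
\end{thm}

Zhao divides the minor arcs into four ranges. His treatment of them uses
sharp approximations to Weyl sums, the evaluation of quadratic Gauss
sums, Ramanujan sums, and a multiplicative majorant for quartic Gauss
sums. We need none of these. A single estimate, Lemma \ref{key}, covers
all of the minor arcs and both values of $s$.

The exponential sum over the exceptional set comes from Wooley \cite{W}.
The dyadic dissection, and the application of Br\"udern's pruning lemma
\cite[Lemma 2]{B2} to that sum, are taken from \cite[\S4]{FW}. Our Lemma
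\ref{mean} is an unweighted form of Br\"udern's lemma. The use of the
sixth moment of the quartic Weyl sum is Zhao's, and moments over arcs of
a given height also play a central part in \cite{LZ,BW}. The
simplification comes from applying Lemma \ref{mean} a second time, to the
square of the quartic Weyl sum. This gives two bounds for the sixth
moment on each dyadic piece, one suited to each of the two terms in that
lemma.

Combined with an estimate of Kawada and Wooley \cite{KW}, the argument
also gives a sharper bound for three biquadrates, which we have not found
in the literature. It is proved in Section 4 and is not needed for
Theorem \ref{main}.

\begin{thm}\label{extra}
For every sedately increasing $\psi$ and every $\eps>0$,
\[
E_3(X,\psi)\ll X^{7/20+\eps}\psi(X)^{12/5}.
\]
\end{thm}

Throughout, $X$ is large. Estimates involving $\eps$ hold for all
$\eps>0$, with implied constants depending on $\eps$ and $\psi$.

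\section{Preparations}

For $k\in\{2,4\}$ put
\[
P_k=X^{1/k},\qquad f_k(\alpha)=\sum_{1\le x\le P_k}e(\alpha x^k),
\]
and write $P=P_4$ and $W=P^{1/6}$. For $n\le X$, orthogonality gives
\begin{equation}\label{orth}
R_s(n)=\int_0^1f_2(\alpha)^2f_4(\alpha)^se(-n\alpha)\,d\alpha .
\end{equation}
We use two textbook results. Weyl's inequality \cite[Lemma 2.4]{V} states
that if $(a,q)=1$ and $|q\alpha-a|\le 1/q$, then
\begin{equation}\label{weyl}
\sum_{1\le x\le N}e(\alpha x^k)\ll N^{1+\eps}\big(q^{-1}+N^{-1}+qN^{-k}\big)^{2^{1-k}}.
\end{equation}
Hua's lemma \cite[Lemma 2.5]{V} gives
\begin{equation}\label{hua}
\int_0^1|f_4|^4\,d\alpha\ll P^{2+\eps},\qquad
\int_0^1|f_4|^8\,d\alpha\ll P^{5+\eps}.
\end{equation}

For $1\le Q\le X^{1/2}$, let $\mathfrak M(Q)$ be the set of
$\alpha\in\mathbb R/\mathbb Z$ such that $|q\alpha-a|\le Q/X$ for some
integers $a,q$ with $1\le q\le Q$.

\begin{lemma}\label{sup}
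If $\alpha\notin\mathfrak M(Q)$, then
\[
f_2(\alpha)^2\ll X^{1+\eps}Q^{-1},\qquad
f_4(\alpha)\ll P^{1+\eps}(Q^{-1}+P^{-1})^{1/8}.
\]
\end{lemma}

\begin{proof}
Dirichlet's theorem provides coprime $a,q$ with $1\le q\le X/Q$ and
$|q\alpha-a|\le Q/X$. Since $\alpha\notin\mathfrak M(Q)$, we have $q>Q$.
Now apply \eqref{weyl}.
\end{proof}

For a trigonometric polynomial $T(\alpha)=\sum_{|m|\le2X}b_me(m\alpha)$,
write
\[
\|b\|_1=\sum_m|b_m|,\qquad
\|b\|_2^2=\sum_m|b_m|^2=\int_0^1|T|^2\,d\alpha .
\]

\begin{lemma}\label{mean}
For every such $T$,
\[
\int_{\mathfrak M(Q)}|T|^2\,d\alpha\ll
Q^2X^{-1}\|b\|_2^2+QX^{-1+\eps}\|b\|_1^2 .
\]
\end{lemma}

\begin{proof}
Each point of $\mathfrak M(Q)$ has the form $a/q+\beta$ with
$1\le a\le q\le Q$ and $|\beta|\le Q/(qX)$. By orthogonality modulo $q$,
\[
\sum_{a=1}^q|T(a/q+\beta)|^2\le q\sum_{m\equiv m'\,(\mathrm{mod}\ q)}|b_mb_{m'}|.
\]
Integrating over $\beta$ and summing over $q$, we obtain
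\[
\int_{\mathfrak M(Q)}|T|^2\,d\alpha\le
\frac{2Q}{X}\sum_{m,m'}|b_mb_{m'}|\cdot\#\{q\le Q:\ q\mid m-m'\}.
\]
The last factor is at most $Q$ if $m=m'$, and is $O(X^\eps)$ otherwise.
\end{proof}

The major arcs $\mathfrak P$ are the disjoint intervals
$|\alpha-a/q|\le W/X$ in $\mathbb R/\mathbb Z$, where $1\le a\le q\le W$
and $(a,q)=1$. The minor arcs $\mathfrak p$ are their complement. The
following evaluation is routine (compare \cite[(4.1)]{FW}), and we prove
it for completeness.

\begin{lemma}\label{major}
For $1\le n\le X$,
\[
\int_{\mathfrak P}f_2^2f_4^s\,e(-n\alpha)\,d\alpha
=c_s\Gamma(\tfrac54)^4\mathfrak S_s(n)n^{s/4}+O(P^{s+\eps}W^{-1/8}).
\]
\end{lemma}

\begin{proof}
Put $v_k(\beta)=\int_0^Xk^{-1}t^{1/k-1}e(\beta t)\,dt$. Since
$\sum_{x\le u}e(ax^k/q)=uq^{-1}S_k(q,a)+O(q)$, partial summation shows
that on $\mathfrak P$,
\[
f_k(a/q+\beta)=q^{-1}S_k(q,a)v_k(\beta)+O(W^2).
\]
The measure of $\mathfrak P$ is $O(W^3/X)$, so the integral in the lemma
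equals
\begin{equation}\label{prod}
\sum_{q\le W}A(q)\int_{-W/X}^{W/X}v_2(\beta)^2v_4(\beta)^se(-n\beta)\,d\beta+O(W^5P^{s-1}).
\end{equation}
Here $W^5P^{s-1}=P^s/W$.

For $(a,q)=1$, \eqref{weyl} gives $S_2(q,a)\ll q^{1/2+\eps}$ and
$S_4(q,a)\ll q^{7/8+\eps}$. Hence
\[
A(q)\ll q^{-25/8+\eps}\sum_{a=1}^q|S_4(q,a)|^2
=q^{-17/8+\eps}\,\#\{1\le x,y\le q:\ q\mid x^4-y^4\}.
\]
By the divisor bound, $O(Q^{2+\eps})$ triples $(q,x,y)\in[1,2Q]^3$ satisfy
$q\mid x^4-y^4$. Thus $\sum_{Q<q\le2Q}|A(q)|\ll Q^{-1/8+\eps}$ for all
$Q\ge1$. It follows that the sum in \eqref{prod} is $O(1)$ and equals
$\mathfrak S_s(n)+O(W^{-1/8+\eps})$.

Integration by parts on the range $t>1/|\beta|$ gives
$v_k(\beta)\ll P_k(1+X|\beta|)^{-1/k}$. So the integral in \eqref{prod}
extends to $\mathbb R$ with error $O(P^sW^{-3/4})$. Now $v_2^2v_4^s$ is
the Fourier transform of a convolution of $s+2$ functions
$k^{-1}t^{1/k-1}\mathbf 1_{(0,X]}(t)$. By Euler's beta integral, this
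convolution equals
\[
\frac{\Gamma(\frac32)^2\Gamma(\frac54)^s}{\Gamma(1+\frac s4)}\,t^{s/4}
=c_s\Gamma(\tfrac54)^4t^{s/4}\qquad(0<t\le X),
\]
where for $s=3$ we use $\Gamma(\frac54)\Gamma(\frac74)=\frac3{16}\pi\sqrt2$.
By Fourier inversion and continuity, the extended integral is the value
of this function at $t=n$. The lemma follows.
\end{proof}

\section{The Proof of Theorem \ref{main}}

Let $Q$ run over the $O(\log X)$ numbers $2^{-j}X^{1/2}$ $(j\ge0)$ that
exceed $W$, and put
$\mathfrak N(Q)=\mathfrak M(Q)\setminus\mathfrak M(Q/2)$. These sets cover
$\mathfrak p$, because $\mathfrak M(X^{1/2})=\mathbb R/\mathbb Z$ by
Dirichlet's theorem and $\mathfrak M(W)\subseteq\mathfrak P$.

\begin{lemma}\label{key}
For each such $Q$ and every $T$ as in Lemma \ref{mean},
\[
\int_{\mathfrak N(Q)}|f_2^2f_4^3T|\,d\alpha\ll
X^\eps\big(P^{13/4}Q^{1/4}\|b\|_2+P^3W^{-1/8}\|b\|_1\big).
\]
\end{lemma}

\begin{proof}
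Apply Lemma \ref{mean} to $f_4^2$. By \eqref{hua}, and since $Q\le P^2$
and $X=P^4$,
\begin{equation}\label{four}
\int_{\mathfrak M(Q)}|f_4|^4\,d\alpha\ll X^{-1+\eps}(Q^2P^2+QP^4)\ll X^\eps Q.
\end{equation}
Let $U=\int_{\mathfrak N(Q)}|f_4|^6\,d\alpha$. We combine \eqref{four}
first with Cauchy's inequality and the eighth moment in \eqref{hua}, and
then with the bound $f_4\ll P^{1+\eps}W^{-1/8}$ that Lemma \ref{sup}
supplies on $\mathfrak N(Q)$. This gives
\begin{equation}\label{six}
U\ll X^\eps Q^{1/2}P^{5/2}\qquad\text{and}\qquad U\ll X^\eps QP^2W^{-1/4}.
\end{equation}
By Lemma \ref{sup}, Cauchy's inequality and Lemma \ref{mean},
\begin{align*}
\int_{\mathfrak N(Q)}|f_2^2f_4^3T|\,d\alpha
&\ll X^{1+\eps}Q^{-1}U^{1/2}\Big(\int_{\mathfrak M(Q)}|T|^2\,d\alpha\Big)^{1/2}\\
&\ll X^\eps P^2\big(U^{1/2}\|b\|_2+(U/Q)^{1/2}\|b\|_1\big).
\end{align*}
Insert the first bound of \eqref{six} in the first term and the second
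bound in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal Z$ be the set of $n\in(X/2,X]$ satisfying \eqref{bad}, and
let $Z=|\mathcal Z|$. Since $W^{1/8}=X^{1/192}$ and
$\psi(X)\ll X^{1/200}$, for small $\eps$ we have
\begin{equation}\label{small}
X^\eps W^{-1/8}=o\big(\psi(X)^{-1}\big).
\end{equation}
Hence \eqref{orth} and Lemma \ref{major} show that for each
$n\in\mathcal Z$ there is $\eta(n)$ of modulus $1$ with
\[
\eta(n)\int_{\mathfrak p}f_2^2f_4^s\,e(-n\alpha)\,d\alpha
=\Big|\int_{\mathfrak p}f_2^2f_4^s\,e(-n\alpha)\,d\alpha\Big|\gg P^s\psi(X)^{-1}.
\]
Put $\mathcal E(\alpha)=\sum_{n\in\mathcal Z}\eta(n)e(-n\alpha)$ and sum
over $n$. Then
\begin{equation}\label{dual}
ZP^s\psi(X)^{-1}\ll\sum_Q\int_{\mathfrak N(Q)}|f_2^2f_4^s\mathcal E|\,d\alpha .
\end{equation}

We take $T=f_4^{s-3}\mathcal E$, so that $\|b\|_1\le P^{s-3}Z$. If $s=3$,
then $\|b\|_2^2=Z$. If $s=4$, then $\|b\|_2^2$ is at most the number of
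solutions of
\[
x^4-y^4=n-n'\qquad(1\le x,y\le P;\ n,n'\in\mathcal Z).
\]
At most $PZ$ solutions have $n=n'$. For given $n\ne n'$, there are
$O(X^\eps)$ choices for the divisor $x-y$ of $n-n'$, and each leaves at
most three values of $y$. So $\|b\|_2^2\ll PZ+X^\eps Z^2$ when $s=4$.

In both cases, \eqref{dual} and Lemma \ref{key}, with $Q\le P^2$, yield
\[
ZP^s\psi(X)^{-1}\ll X^\eps\big(P^{(9+2s)/4}Z^{1/2}+P^sW^{-1/8}Z\big).
\]
(For $s=4$, the additional term $P^{15/4}Z$ is smaller than the last
one.) By \eqref{small}, the last term is absorbed by the left side.
Therefore
\[
Z\ll X^\eps P^{(9-2s)/2}\psi(X)^2=X^{(9-2s)/8+\eps}\psi(X)^2 .
\]
As $\psi$ is increasing, the theorem follows on adding these bounds for
$X,X/2,X/4,\dots$.
\end{proof}

\section{The Proof of Theorem \ref{extra}}

We keep the notation of Section 3, with $s=3$. The next lemma is a case
of \cite[Lemma 2.1]{KW}, and its proof is Davenport's differencing
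argument.

\begin{lemma}\label{dav}
We have
$\int_0^1|f_4\mathcal E|^2\,d\alpha\ll PZ+P^{1/2+\eps}Z^{3/2}$.
\end{lemma}

\begin{proof}
Write $\Delta_h(y)=(y+h)^4-y^4$. For $1\le h\le P$ and $n\in\mathcal Z$,
let $\rho(h,n)$ count the $y\in[1,P]$ with $n+\Delta_h(y)\in\mathcal Z$,
and put $M=\sum\rho(h,n)$. The integral is at most $PZ+2M$.

The sum $\sum\rho(h,n)^2$ counts the tuples $(h,n,y_1,y_2)$ for which both
numbers $n_i=n+\Delta_h(y_i)$ lie in $\mathcal Z$. Exactly $M$ of them
have $y_1=y_2$. For the others, $n_1-n_2=\Delta_h(y_1)-\Delta_h(y_2)$ is
non-zero and is divisible by $h$ and by $l=y_1-y_2$. Given $n_1,n_2$,
there are thus $O(X^\eps)$ choices for $h$ and $l$. Then $y_2$ is a root
of a quadratic with leading coefficient $12hl$, and $y_2$ determines $n$.
Cauchy's inequality now gives $M^2\ll PZ(M+X^\eps Z^2)$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extra}]
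Put $Y=P^{9/5}\psi(X)^{4/5}$. In \eqref{dual}, we bound the terms with
$Q\le Y$ by Lemma \ref{key}. For $Q>Y$ we use Lemma \ref{sup}, Cauchy's
inequality, \eqref{four} and Lemma \ref{dav} to get
\begin{align*}
\int_{\mathfrak N(Q)}|f_2^2f_4^3\mathcal E|\,d\alpha
&\ll X^{1+\eps}Q^{-1/2}\Big(\int_0^1|f_4\mathcal E|^2\,d\alpha\Big)^{1/2}\\
&\ll X^\eps Y^{-1/2}\big(P^{9/2}Z^{1/2}+P^{17/4}Z^{3/4}\big).
\end{align*}
After absorbing the term $X^\eps P^3W^{-1/8}Z$ as before, we have
\[
ZP^3\psi(X)^{-1}\ll X^\eps\big(P^{13/4}Y^{1/4}Z^{1/2}
+P^{9/2}Y^{-1/2}Z^{1/2}+P^{17/4}Y^{-1/2}Z^{3/4}\big).
\]
Hence
\begin{align*}
Z&\ll X^\eps\big(P^{1/2}Y^{1/2}\psi(X)^2+P^3Y^{-1}\psi(X)^2+P^5Y^{-2}\psi(X)^4\big)\\
&\ll X^{7/20+\eps}\psi(X)^{12/5}.
\end{align*}
Adding these bounds for $X,X/2,X/4,\dots$ finishes the proof.
\end{proof}

\end{document}
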